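\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\Cech}{\text{\v{C}ech}}
\DeclareMathOperator{\DelCech}{\text{Del\v{C}ech}}
\DeclareMathOperator{\Wrap}{Wrap}
\DeclareMathOperator{\Vor}{Vor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The \v{C}ech--Delaunay Collapsing Theorem]
      {A Short Proof of the \v{C}ech--Delaunay Collapsing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer and Edelsbrunner proved that the \v{C}ech, Delaunay--\v{C}ech,
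Delaunay, and Wrap complexes of a finite set of weighted points in general
position in $\R^n$ are related by simplicial collapses.
We give a short proof, in which the requirement that a sphere be empty is
replaced by a quadratic penalty.
Adding and removing the points that lie inside both the smallest enclosing
sphere and the penalized sphere of a simplex defines one gradient that
induces all three collapses.
The argument uses only elementary convexity, and it needs general position
only for the Wrap complex.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A union of finitely many balls can be modeled by several simplicial
complexes.
The \v{C}ech complex is the easiest to define, while the Delaunay (or alpha)
complex \cite{E95} and the Wrap complex \cite{E03} are usually much smaller.
Bauer and Edelsbrunner \cite{BE} showed that one can pass from the larger
models to the smaller ones by simplicial collapses.
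Their result is widely used to justify computing with the smaller complexes,
so it is desirable to have a direct proof.

\subsection{Results}
We index all complexes by the squared radius, $t = r^2$, and let $t$ range
over $\R \cup \{\infty\}$, since negative values are meaningful for weighted
points.
The definitions are recalled in Section~\ref{sec:complexes}.

\begin{theorem*}[\v{C}ech--Delaunay Collapsing Theorem]
Let $X \subseteq \R^n$ be a finite set of weighted points in general
position.
For every $t$,
\[
  \Cech_t(X) \searrow \DelCech_t(X) \searrow \Del_t(X) \searrow \Wrap_t(X),
\]
and the collapses are induced by one discrete gradient that does not depend
on $t$.
\end{theorem*}

As in \cite{BE}, the first two collapses are a special case of a statement
about selective Delaunay complexes, whose spheres are required to exclude
only a prescribed subset of the points.
We prove it with no assumption on the position of the points.

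\begin{theorem*}[Selective Delaunay Collapsing Theorem]
Let $X \subseteq \R^n$ be any finite set of weighted points, and
$E \subseteq F \subseteq X$.
For every $t$,
\[
  \Del_t(X,E) \searrow \Del_t(X,E) \cap \Del(X,F) \searrow \Del_t(X,F).
\]
\end{theorem*}

The idea of the proof is as follows.
A point strictly inside the smallest enclosing sphere of a simplex can be
added or removed without changing that sphere.
One would like to treat the smallest empty circumsphere in the same way, but
this sphere has no points inside, and for most simplices it does not exist.
Both obstacles disappear if we allow points inside and charge for the squares
of their depths.
The cheapest sphere then always exists, and for a large charge its cost
determines the Delaunay radius.
Unless the smallest enclosing sphere is already empty, some point lies
strictly inside both spheres.
Adding and removing such points is the entire gradient.

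\subsection{Related work}
The proof in \cite{BE} translates the Karush--Kuhn--Tucker conditions into a
combinatorial description of optimal spheres and deduces that the radius
functions are generalized discrete Morse functions.
It then uses four pairing lemmas to build two different gradients, one for
the Delaunay simplices and one for the others, and composes them.
The three lemmas of Section~\ref{sec:convex} replace these steps.
We use no multipliers, no structure theorem for the radius functions, and no
distinction between Delaunay and non-Delaunay simplices.

Several ingredients are borrowed.
From \cite{BE} we take the selective Delaunay complexes, the plan of matching
simplices so that two optimal spheres are preserved, the use of the sum of
two functions to order the matching, and the reduction of the last collapse
to a statement about critical simplices.
Adding and removing a point inside the smallest enclosing sphere is a
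familiar device; see \cite{ALS13}, and \cite{BGSS} for a recent application.
Collapses along intervals come from the theory of Forman \cite{Forman} as
generalized by Freij \cite{Freij}.
Quadratic penalties go back to Courant \cite{Courant}, and
Lemma~\ref{lem:limit} is an instance of their standard convergence theorem
\cite[Section~17.1]{NW}.
What we believe to be new is the use of the penalized sphere to define the
gradient, which rests on Lemma~\ref{lem:common}.

The results of \cite{BE} have been extended to bifiltrations \cite{AKLL} and
to chromatic point sets \cite{NCBJ}, in both cases by building on the
original method.
Attali, Lieutier, and Salinas \cite{ALS19} use convexity to collapse nerves
of convex sets with convex union.
A thesis at Utrecht University \cite{Thesis}, which we know only from its
summary, removes general position from the collapse of the \v{C}ech to the
Delaunay complex and obtains an equivariant version in the plane.
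We therefore claim no priority for dropping that assumption.

\subsection{Outline}
Section~\ref{sec:background} recalls gradients and collapses, and
Section~\ref{sec:complexes} defines the complexes.
Section~\ref{sec:convex} introduces penalized spheres, and
Section~\ref{sec:collapse} uses them to prove the two theorems.
Section~\ref{sec:consequences} draws consequences for persistence and
symmetry, and Section~\ref{sec:discussion} closes with some remarks.

\section{Background}
\label{sec:background}

A \emph{simplex} is a non-empty subset of a finite set $X$.
If $P \subseteq Q$ are simplices, then $P$ is a \emph{face} of $Q$ and $Q$ is
a \emph{coface} of $P$.
A \emph{complex} is a set of simplices that is closed under taking faces.
An \emph{elementary collapse} removes a simplex that has exactly one proper
coface, together with that coface.
We write $K \searrow L$ if a sequence of elementary collapses leads from $K$
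to $L$.

An \emph{interval} is a set $[P,R] = \{Q \mid P \subseteq Q \subseteq R\}$
for simplices $P \subseteq R$, and it is \emph{singular} if $P = R$.
A partition $W$ of a complex into intervals is a \emph{generalized discrete
gradient} if there is a real function $g$ on the complex such that
$g(P) \le g(Q)$ for all $P \subseteq Q$, with equality exactly when $P$ and
$Q$ lie in the same interval of $W$.
Such a $g$ is a \emph{generalized discrete Morse function}.
If no interval has more than two elements, then $W$ is a \emph{discrete
gradient}.
The following fact is standard \cite{Forman,Freij}.

\begin{lemma}[Interval Collapsing Lemma]
\label{lem:collapse}
Let $W$ be a generalized discrete gradient on a complex with subcomplexes
$L \subseteq K$.
If $K \setminus L$ is a union of non-singular intervals of $W$, then
$K \searrow L$.
\end{lemma}

\begin{proof}
Choose an interval $[P,R]$ of $W$ in $K \setminus L$ on which $g$ is largest.
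A coface of $P$ in $K$ is not in $L$, so it has the same value as $P$ and
lies in $[P,R]$.
Fix $x \in R \setminus P$ and remove the pairs $\{Q, Q \cup \{x\}\}$ with
$Q \in [P, R \setminus \{x\}]$ in order of decreasing dimension.
Each removal is an elementary collapse.
Now repeat with the remaining intervals.
\end{proof}

We say that these collapses are \emph{induced} by $W$.

\section{Proximity Complexes}
\label{sec:complexes}

\subsection{Weighted points}
Let $X \subseteq \R^n$ be finite, with a weight $w_x \in \R$ for each
$x \in X$.
Unweighted points have weight zero.
The \emph{power} of $x$ at $z \in \R^n$ is $\pi_x(z) = \|z-x\|^2 - w_x$.
The difference of two powers is an affine function of $z$.
A \emph{sphere} is a pair $(z,s)$ of a center $z \in \R^n$ and a squared
radius $s \in \R$.
The point $x$ lies \emph{inside}, \emph{on}, or \emph{outside} this sphere if
$\pi_x(z) < s$, $\pi_x(z) = s$, or $\pi_x(z) > s$, respectively.
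A sphere \emph{includes} the points that are not outside and \emph{excludes}
the points that are not inside.

For a simplex $Q \subseteq X$ and a point $x \in X$, set
\[
  \pi_Q(z) = \max_{q \in Q} \pi_q(z), \qquad
  d_x(Q,z) = \max \{0,\ \pi_Q(z) - \pi_x(z)\}.
\]
Then $(z,\pi_Q(z))$ is the smallest sphere with center $z$ that includes $Q$,
and the \emph{depth} $d_x(Q,z)$ is positive iff $x$ lies inside this sphere.
The function $\pi_Q$ is strictly convex and tends to infinity with $\|z\|$.
The depth is convex in $z$, being a maximum of affine functions.

\subsection{Selective Delaunay complexes}
For $E \subseteq X$, the \emph{selective Delaunay complex} $\Del_t(X,E)$
consists of the simplices $Q$ for which the sets
\[
  \Vor_t(q,E) = \{ z \in \R^n \mid \pi_q(z) \le t \text{ and }
                   \pi_q(z) \le \pi_e(z) \text{ for all } e \in E \},
  \qquad q \in Q,
\]
have a common point.
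Write $\Del(X,E) = \Del_\infty(X,E)$ and $\Del(X) = \Del(X,X)$.
The \emph{\v{C}ech}, \emph{Delaunay}, and \emph{Delaunay--\v{C}ech complexes}
are
\begin{gather*}
  \Cech_t(X) = \Del_t(X,\emptyset), \qquad \Del_t(X) = \Del_t(X,X), \\
  \DelCech_t(X) = \Cech_t(X) \cap \Del(X).
\end{gather*}

\subsection{Radius functions}
The centers of the spheres that include $Q$ and exclude $E$ form the closed
convex set
\[
  V_E(Q) = \{ z \in \R^n \mid d_e(Q,z) = 0 \text{ for all } e \in E \}.
\]
The \emph{radius function} assigns to $Q$ the minimum, $s_E(Q)$, of $\pi_Q$
on $V_E(Q)$, with $s_E(Q) = \infty$ if this set is empty.
The value is non-decreasing in both $Q$ and $E$.
The sets $\Vor_t(q,E)$ with $q \in Q$ intersect in
$\{z \in V_E(Q) \mid \pi_Q(z) \le t\}$, so
\begin{equation}
\label{eq:sublevel}
  \Del_t(X,E) = \{ Q \mid s_E(Q) < \infty \text{ and } s_E(Q) \le t \}.
\end{equation}
Note that $z \in V_X(Q)$ iff all points of $Q$ have the same power at $z$ and
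no point of $X$ has smaller power.

\subsection{Wrap complex}
A \emph{circumsphere} of $P \subseteq X$ is a sphere on which all points of
$P$ lie.
If $P$ is affinely independent, the centers of its circumspheres form an
affine subspace of dimension $n+1-|P|$, and the strict convexity of $\pi_P$
gives a unique \emph{smallest circumsphere}.
We use the same notion of general position as \cite{BE}.

\begin{definition}[General Position]
\label{def:gp}
The set $X$ is in \emph{general position} if every simplex $P \subseteq X$
with $|P| \le n+1$ satisfies two conditions:
(a) it is affinely independent, and
(b) its smallest circumsphere passes through no other point of $X$.
\end{definition}

Assume that $X$ is in general position.
A simplex of $\Del(X)$ is \emph{critical} if none of its proper faces or
cofaces has the same value of $s_X$.
The \emph{Wrap complex}, $\Wrap_t(X)$, is the smallest subcomplex of
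$\Del(X)$ that contains
\begin{itemize}
  \item every critical simplex $Q$ with $s_X(Q) \le t$, and
  \item with each simplex $P$, every coface $Q$ with $s_X(Q) = s_X(P)$.
\end{itemize}
Since $\Del_t(X)$ has both properties, $\Wrap_t(X) \subseteq \Del_t(X)$.

This is the complex defined in \cite{BE}.
There it is described in terms of the gradient of $s_X$, as the union of the
intervals obtained from the singular intervals of value at most $t$ by
repeatedly passing to the interval of a face.
The descriptions agree because, by the definition of a gradient, a simplex
and a coface share an interval iff they have the same value.
Our proofs use only the description displayed above.

\section{Convex Optimization}
\label{sec:convex}

Fix $E \subseteq F \subseteq X$ and write $K = \Del(X,E)$.
We keep the exclusion of $E$ as a constraint and turn the exclusion of $F$
into a penalty.
General position is not assumed.

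\subsection{Penalized spheres}
For $Q \in K$ and a real number $M \ge 0$, define the \emph{cost} of a center
$z$ as
\[
  c_M(Q,z) = \pi_Q(z) + M \sum_{x \in F} d_x(Q,z)^2 .
\]
The cost is strictly convex in $z$ and tends to infinity with $\|z\|$.
It therefore has a unique minimizer, $z_M(Q)$, on the non-empty closed convex
set $V_E(Q)$.
Let $f_M(Q)$ be the minimum cost, and let $S_M(Q)$ be the smallest sphere
with center $z_M(Q)$ that includes $Q$.
We call $S_M(Q)$ the \emph{penalized sphere} of $Q$.
In particular, $f_0 = s_E$, and $S_0(Q)$ is the smallest sphere that includes
$Q$ and excludes $E$.

For example, let $X$ consist of the unweighted points $(\pm 1,0)$ and
$x = (0,h)$ with $0<h<1$, and take $E = \emptyset$, $F = X$, and
$Q = \{(\pm 1,0)\}$.
As $M$ grows, $S_M(Q)$ moves from the unit circle toward the circumcircle of
the obtuse triangle $X$.
It never arrives: the depth of $x$ is $(1-h^2)/(1+4Mh^2) > 0$.

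\subsection{Three lemmas}
We first record how the penalized sphere depends on the simplex.

\begin{lemma}[Stable Sphere Lemma]
\label{lem:stable}
Let $Q \in K$ and $M \ge 0$.
\begin{enumerate}
  \item[(i)] If $P$ is a face of $Q$, then $f_M(P) \le f_M(Q)$, and equality
    implies $S_M(P) = S_M(Q)$.
  \item[(ii)] If all points of $D \subseteq X$ lie inside $S_M(Q)$, then
    every set $R$ with $Q \setminus D \subseteq R \subseteq Q \cup D$ is a
    simplex of $K$ with $S_M(R) = S_M(Q)$ and $f_M(R) = f_M(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z = z_M(Q)$.
In (i), we have $\pi_P \le \pi_Q$, so $z \in V_E(P)$ and
\[
  f_M(P) \le c_M(P,z) \le c_M(Q,z) = f_M(Q).
\]
The first inequality is strict unless $z_M(P) = z$, and the second is strict
unless $\pi_P(z) = \pi_Q(z)$.

In (ii), the inequalities $\pi_x < \pi_Q$ for $x \in D$ hold on a
neighborhood of $z$.
On this neighborhood, the maximum that defines $\pi_Q$ is attained in
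$Q \setminus D$, so $R \neq \emptyset$ and $\pi_R = \pi_Q$.
Hence the minimization problems for $R$ and $Q$ have the same feasible points
and the same cost near $z$.
Thus $z$ is a local minimizer for $R$, and by convexity it is the global one.
\end{proof}

The next lemma is the heart of the proof.
Its reason is that moving the penalized sphere toward $S_0(Q)$ gains to first
order in the radius, while a point that newly enters the sphere is charged
only to second order.

\begin{lemma}[Common Point Lemma]
\label{lem:common}
Let $Q \in K$ and $M \ge 0$.
Some point of $F$ lies inside both $S_0(Q)$ and $S_M(Q)$ iff
$s_E(Q) < s_F(Q)$.
\end{lemma}

\begin{proof}
Write $y = z_0(Q)$ and $z = z_M(Q)$.
Since $y$ is the unique minimizer of $\pi_Q$ on $V_E(Q) \supseteq V_F(Q)$, we
have $s_E(Q) < s_F(Q)$ iff $y \notin V_F(Q)$, that is, iff some point of $F$
lies inside $S_0(Q)$.
It therefore suffices to show that the two spheres coincide if no point of
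$F$ lies inside both.

In that case, $d_x(Q,y) \, d_x(Q,z) = 0$ for all $x \in F$.
For $0 < \lambda \le 1$, the center $u = (1-\lambda) z + \lambda y$ lies in
$V_E(Q)$, and the convexity of the depth gives
\[
  d_x(Q,u)^2 \le \big( (1-\lambda)\, d_x(Q,z) + \lambda\, d_x(Q,y) \big)^2
             \le d_x(Q,z)^2 + \lambda^2 d_x(Q,y)^2 .
\]
Using also the minimality of $z$ and the convexity of $\pi_Q$, we get
\[
  0 \le c_M(Q,u) - c_M(Q,z)
    \le \lambda \big( \pi_Q(y) - \pi_Q(z) \big)
        + \lambda^2 M \sum_{x \in F} d_x(Q,y)^2 .
\]
Dividing by $\lambda$ and letting $\lambda \to 0$ yields
$\pi_Q(z) \le \pi_Q(y)$.
Hence $z = y$.
\end{proof}

Finally, a large penalty recovers the radius function for $F$, whether or not
its value is finite.

\begin{lemma}[Penalty Limit Lemma]
\label{lem:limit}
For every $Q \in K$, we have $f_M(Q) \to s_F(Q)$ as $M \to \infty$.
\end{lemma}

\begin{proof}
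The value $f_M(Q)$ is non-decreasing in $M$, and it is at most $s_F(Q)$
because the penalty vanishes on $V_F(Q)$.
So it has a limit $\ell \le s_F(Q)$, and we may assume $\ell < \infty$.
Then the centers $z_M(Q)$ stay in the compact set $\{\pi_Q \le \ell\}$, and
\[
  \sum_{x \in F} d_x(Q,z_M(Q))^2 \le \frac{\ell - s_E(Q)}{M} .
\]
Any accumulation point of the centers as $M \to \infty$ thus lies in $V_F(Q)$
and satisfies $\pi_Q \le \ell$.
Hence $s_F(Q) \le \ell$.
\end{proof}

\section{Simple-Homotopy Equivalence}
\label{sec:collapse}

\subsection{Partition into intervals}
Since $K$ is finite, Lemma~\ref{lem:limit} lets us fix $M$ so large that
\begin{equation}
\label{eq:large}
  s_F(P) < s_F(Q) \quad \Longrightarrow \quad f_M(P) < f_M(Q)
  \qquad \text{for all } P, Q \in K .
\end{equation}
For each $Q \in K$, define
\begin{align*}
  D(Q) &= \{ x \in F \mid x \text{ lies inside both } S_0(Q)
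             \text{ and } S_M(Q) \}, \\
  I(Q) &= [\, Q \setminus D(Q),\ Q \cup D(Q) \,].
\end{align*}

\begin{theorem}[Common Gradient Theorem]
\label{thm:gradient}
The intervals $I(Q)$ form a generalized discrete gradient on $\Del(X,E)$.
Both $s_E$ and $s_F$ are constant on each interval, and $I(Q)$ is singular
iff $s_E(Q) = s_F(Q)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:stable}(ii) with the parameters $0$ and $M$.
It shows that every $R \in I(Q)$ belongs to $K$ and has the same two spheres
as $Q$, as well as the same values of $f_0$ and $f_M$.
Hence $D(R) = D(Q)$ and $I(R) = I(Q)$, so the intervals partition $K$.
Moreover, $s_E = f_0$ is constant on each interval, and so is $s_F$ by
\eqref{eq:large}.
The interval $I(Q)$ is singular iff $D(Q) = \emptyset$, which by
Lemma~\ref{lem:common} means $s_E(Q) = s_F(Q)$.

To see that the partition is a gradient, set
\[
  g(Q) = f_0(Q) + f_M(Q) + \varepsilon \, |Q \setminus D(Q)| ,
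\]
where $\varepsilon > 0$ is such that $\varepsilon |X|$ is less than every
positive difference between values of $f_0 + f_M$.
Let $P \subseteq Q$.
If $f_0$ or $f_M$ differs on $P$ and $Q$, then the two simplices lie in
different intervals, and $g(P) < g(Q)$ by Lemma~\ref{lem:stable}(i).
Otherwise, the same lemma gives $D(P) = D(Q) = D$.
Then $g(P) \le g(Q)$, with equality iff $P \setminus D = Q \setminus D$, that
is, iff $I(P) = I(Q)$.
\end{proof}

To obtain a discrete gradient made of pairs, order $X$ and keep only the
first point of each non-empty set $D(Q)$.
The reduced set still depends only on the two spheres, so the theorem and its
proof apply unchanged.
Either version of the gradient can be used below.
Neither depends on $t$.

\subsection{Collapsing}
The selective theorem is now immediate.

\begin{theorem}[Selective Delaunay Collapsing Theorem]
\label{thm:selective}
Let $X \subseteq \R^n$ be any finite set of weighted points, and
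$E \subseteq F \subseteq X$.
For every $t \in \R \cup \{\infty\}$, the gradient of
Theorem~\ref{thm:gradient} induces collapses
\[
  \Del_t(X,E) \searrow \Del_t(X,E) \cap \Del(X,F) \searrow \Del_t(X,F).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:sublevel}, the three complexes are nested, and membership in
each is determined by the values of $s_E$ and $s_F$.
So each is a union of intervals.
A simplex in the first complex but not in the third has $s_E \neq s_F$, so
its interval is non-singular.
Lemma~\ref{lem:collapse} gives both collapses.
\end{proof}

\subsection{The collapsing sequence}
To reach the Wrap complex, we need to know that it contains the singular
intervals.
This is the only step that uses general position.
The fact appears in \cite{BE} as a consequence of the Karush--Kuhn--Tucker
conditions, and we check it directly.

\begin{lemma}[Critical Simplex Lemma]
\label{lem:critical}
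If $X$ is in general position and $s_\emptyset(Q) = s_X(Q)$, then $Q$ is
critical.
\end{lemma}

\begin{proof}
Let $S = (z,s)$ be the smallest sphere that includes $Q$.
By assumption, $z \in V_X(Q)$, so $S$ excludes $X$ and is the smallest
circumsphere of $Q$.
We have $|Q| \le n+1$, for otherwise $S$ would be the only circumsphere of
$n+1$ points of $Q$, and the remaining ones would violate
Definition~\ref{def:gp}(b).
By the same condition, all points of $X \setminus Q$ lie outside $S$.

Let $R$ be a proper coface of $Q$.
Its points do not all have the same power at $z$, so $z \notin V_X(R)$.
As $\pi_R \ge \pi_Q > s$ away from $z$, we get $s_X(R) > s$.

For proper faces, it suffices by monotonicity to consider
$P = Q \setminus \{q\}$ with $q \in Q$.
Let $S' = (z',s')$ be the smallest circumsphere of $P$.
By (b), $q$ is not on $S'$, so $S' \neq S$ and $s' < s$.
Hence $S'$ does not include $Q$, and $q$ lies outside $S'$.
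Now move from $z$ slightly toward $z'$, to a point $u$.
Since differences of powers are affine, the points of $P$ have equal power at
$u$ and $q$ has larger power.
By continuity, the points of $X \setminus Q$ also have larger power.
Thus $u \in V_X(P)$, and $s_X(P) \le \pi_P(u) < s$ by convexity.
\end{proof}

\begin{theorem}[\v{C}ech--Delaunay Collapsing Theorem]
\label{thm:main}
Let $X \subseteq \R^n$ be a finite set of weighted points in general
position.
For every $t \in \R \cup \{\infty\}$, the gradient of
Theorem~\ref{thm:gradient} for $E = \emptyset$ and $F = X$ induces collapses
\[
  \Cech_t(X) \searrow \DelCech_t(X) \searrow \Del_t(X) \searrow \Wrap_t(X).
\]
\end{theorem}

\begin{proof}
The first two collapses are given by Theorem~\ref{thm:selective}.
If $Q$ is in $\Wrap_t(X)$, then so is the largest simplex of $I(Q)$, which is
a coface with the same value of $s_X$, and hence so is all of $I(Q)$.
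Thus $\Wrap_t(X)$, like $\Del_t(X)$, is a union of intervals.
If $\{Q\}$ is a singular interval in $\Del_t(X)$, then
$s_\emptyset(Q) = s_X(Q)$, so $Q$ is critical by Lemma~\ref{lem:critical} and
belongs to $\Wrap_t(X)$.
Therefore $\Del_t(X) \setminus \Wrap_t(X)$ is a union of non-singular
intervals, and Lemma~\ref{lem:collapse} gives the third collapse.
\end{proof}

\section{Consequences}
\label{sec:consequences}

\subsection{Persistence}
If $K \searrow L$, then the inclusion of $L$ in $K$ is a simple-homotopy
equivalence.
The inclusions between the four complexes commute with those obtained by
increasing $t$.
We thus recover the corollary of \cite{BE} that the four filtrations have
isomorphic persistent homology.
For the first three, general position is not required.

\subsection{Symmetry}
The intervals $I(Q)$ are defined without ordering the points, so they inherit
the symmetries of the data.

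\begin{corollary}[Equivariance Corollary]
Let $G$ be a group of isometries of $\R^n$ that preserve $X$, the weights,
$E$, and $F$.
Then each collapse in Theorems~\ref{thm:selective} and~\ref{thm:main} is
realized by a $G$-equivariant deformation retraction.
\end{corollary}

\begin{proof}
The group preserves the complexes and the function $g$, and it permutes the
intervals.
In the proof of Lemma~\ref{lem:collapse}, we may therefore remove the whole
orbit of $[P,R]$ at once.
Consider a point of the geometric realization whose barycentric coordinates
on $P$ have minimum $m > 0$.
It lies in the simplex $R$.
Move it linearly, lowering each coordinate on $P$ by $m$ and raising each
coordinate on $R \setminus P$ by $m|P|/|R \setminus P|$.
It ends in a face of $R$ that does not contain $P$, which has a smaller value
of $g$ and so is not removed.
The motions for different intervals of the orbit affect disjoint sets of
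points, and together they commute with $G$.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Bauer and Edelsbrunner asked whether the collapse of the \v{C}ech to the
Delaunay--\v{C}ech complex can be constructed without choosing an order of
the points.
The generalized gradient of Theorem~\ref{thm:gradient} does this.
It involves only the number $M$, and even this dependence disappears for
large $M$: the set of values for which a given point lies inside $S_M(Q)$ is
semialgebraic, hence a finite union of points and intervals.

They also asked about general position, which we used only in
Lemma~\ref{lem:critical}.
For an arbitrary set $X$, one can define $\Wrap_t(X)$ with the simplices that
satisfy $s_\emptyset(Q) = s_X(Q)$ in place of the critical ones, and the
proof of Theorem~\ref{thm:main} then gives all three collapses.
In general position this changes nothing, by Lemma~\ref{lem:critical} and
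because a simplex in a non-singular interval is not critical.

Our argument does not say how large $M$ must be.
For computations, it would be useful to have a direct description of the sets
$D(Q)$ in the limit $M \to \infty$.

\end{document}
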